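\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{rem}[thm]{Remark}
\newtheorem{question}[thm]{Question}
\numberwithin{equation}{section}

\DeclareMathOperator{\Coker}{Coker}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\gr}{gr}
\DeclareMathOperator{\diag}{diag}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\fh}{\mathfrak{h}}
\newcommand{\fm}{\mathfrak{m}}
\newcommand{\ux}{\underline{x}}
\newcommand{\ut}{\underline{t}}
\newcommand{\uz}{\underline{z}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\epf}{\mathrm{epf}}
\newcommand{\rob}{\mathrm{rob}}
\newcommand{\perfd}{\mathrm{perfd}}

\begin{document}

\title{Robust Algebras and Extended Plus Closure in Mixed Characteristic}
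\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Hochster and Zhang showed that, in a complete local domain of prime characteristic, an element lies in the tight closure of an ideal exactly when its generic forcing algebra is robust. We determine how much of this survives in mixed characteristic, with Heitmann's extended plus closure in place of tight closure. Forcing algebras for extended plus closure are robust in every dimension. The converse holds in dimension at most three and fails in every higher dimension, for every prime. Consequently, robust closure captures colons but is not persistent. The three-dimensional case rests on a result valid in all commutative rings: three elements whose top local cohomology has positive content become a regular sequence in some algebra. In particular, the content in Roberts' example is $0$.
\end{abstract}

\maketitle

\section{Introduction}\label{intro}

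This paper takes up the theory of robust algebras, begun by Hochster and Huneke \cite{HH} and developed by Hochster and Zhang \cite{HZ}, in mixed characteristic. Let $R$ be a complete local domain of dimension $d$. An $R$-algebra $S$ is \emph{robust} if, for every system of parameters $x_1,\dots,x_d$ of $R$ and every $t$, a filtration of $S/(x_1^t,\dots,x_d^t)$ by quotients of $S/(x_1,\dots,x_d)$ needs $t^d$ factors. The main theorem of \cite{HZ} says that, in characteristic $p$, the generic forcing algebra of an element in the tight closure of an ideal is robust. The converse comes from solid closure \cite{Ho1}, so that robust closure is tight closure.

The definition of robust closure does not mention the characteristic, and one hopes that it gives an analogue of tight closure in mixed characteristic. The natural guess is that it equals Heitmann's full extended plus closure $N^{\epf}_M$ \cite{He1}. We settle this question in every dimension.

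\begin{thm}\label{main}
Let $R$ be a complete local domain of dimension $d\ge1$ and mixed characteristic $(0,p)$. Let $N\subseteq M$ be finitely generated $R$-modules, let $u\in M$, and let $S$ be a generic forcing algebra for $(M,N,u)$.
\begin{enumerate}
\item[(a)] If $u\in N^{\epf}_M$, then $S$ is robust.
\item[(b)] If $d\le3$, the converse holds. It is even enough that $S$ have positive content with respect to one system of parameters. Hence robust closure equals extended plus closure in dimension at most three.
\item[(c)] For every $p$ and every $d\ge4$ there are examples, with $M=R$, in which $S$ is robust and $u\notin N^{\epf}_M$.
\end{enumerate}
\end{thm}

Part (a) is proved in \S\ref{robust}, by an argument that also covers characteristic $p$ and so contains \cite[Theorem 6.1]{HZ}. We combine the substitution used there with the normalized length of Cai, Lee, Ma, Schwede and Tucker \cite{CLMST}. The case $u=0$ is the conjecture that parameters are Q-sequences \cite[Conjecture 8.1]{HZ}. Strahan \cite{St} proved it for certain rings, and Hochster and Strahan \cite{HS} proved it for rings with a weakly lim Cohen--Macaulay sequence. That case needs nothing beyond the length formula of \cite{CLMST}; the point of (a) is the passage to forcing algebras.

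In characteristic $p$ the converse is obtained by applying Frobenius to the forcing equation. Our substitute, proved in \S\ref{three}, holds in every commutative ring: a sequence of at most three elements with positive content is a regular sequence in some algebra. This answers a question in the introduction of \cite{HZ}. The content of Roberts' solid algebra \cite{Ro}, known to be at most $26/27$, is $0$. In \S\ref{compare} we deduce (b), and we show that robust closure captures colons in every dimension, answering \cite[Question 8.2]{HZ}.

\S\ref{example} proves (c). For odd $p$ and $d=4$ the example is
\[
R=\Z_p[[a,b,c,w]]/(w^2-pabc),\qquad N=(p^5,a^5,b^5,c^5),\qquad u=w^9 .
\]
This ring is a direct summand of a regular ring. The example also shows that robust closure is not persistent, answering \cite[Question 8.3]{HZ} in the negative. \S\ref{qu} lists what remains open.

\section{Preliminaries}\label{prel}

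Let $\ux=x_1,\dots,x_d$ be elements of a commutative ring $S$, and write $\ux^t$ for $x_1^t,\dots,x_d^t$.

\begin{defn}[\cite{HH}]
Let $Y$ be a finitely generated $S$-module killed by a power of $(\ux)$. Its \emph{quasilength} $\cL(Y)$ is the least number of factors in a filtration of $Y$ by quotients of $S/(\ux)$. The \emph{content} of a finitely generated module $M$ is
\[
\fh(M)=\lim_{t\to\infty}\cL(M/(\ux^t)M)/t^d=\inf_t\cL(M/(\ux^t)M)/t^d .
\]
We call $\ux$ a \emph{Q-sequence} in $S$ if $\fh(S)=1$, that is, if $\cL(S/(\ux^t))=t^d$ for all $t$.
\end{defn}

The limit equals the infimum by \cite[Theorem 2.4]{HH}. Both $\cL$ and $\fh$ are subadditive on short exact sequences, and neither increases under surjections or base change. Content vanishes when $H^d_{(\ux)}(M)=0$ \cite[Proposition 2.2]{HH}. A filtration of $S/(\ux^t)$ with $h$ factors is given by elements $s_1,\dots,s_h=1$ of $S$ such that
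\begin{equation}\label{filt}
x_js_i\in(s_1,\dots,s_{i-1})+(\ux^t)\quad\text{for all }i,j.
\end{equation}

Suppose that $M/N$ is the cokernel of a matrix $(a_{ij})$ over $R$ and that $u$ is represented by the vector $(u_i)$. The corresponding \emph{generic forcing algebra} is $R[Z]/(u_i-\sum_ja_{ij}Z_j)_i$. The \emph{robust closure} $N^{\rob}_M$ is obtained by adjoining to $N$ all $u$ whose generic forcing algebra is robust, and repeating until the result is stable.

\begin{defn}[\cite{He1}]
Let $R$ be a complete local domain of residue characteristic $p$, with absolute integral closure $R^+$. Then $u\in N^{\epf}_M$ if there is a nonzero $c\in R$ such that $c^{1/n}\otimes u=0$ in $(R^+/p^nR^+)\otimes_RM/N$ for all $n\ge1$.
\end{defn}

Taking products of the multipliers $c$ shows that $N^{\epf}_M$ is a submodule and that the operation is idempotent. In characteristic $p$ it contains the tight closure.

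We use the following result on perfectoid Hilbert--Kunz multiplicity. Here $e(J;D)$ is the Hilbert--Samuel multiplicity.

\begin{thm}[\cite{CLMST}]\label{length}
Let $(D,\fm)$ be a complete local domain with perfect residue field of characteristic $p$. There are a $D$-algebra $D_\infty$ and a function $\lambda_\infty$ with values in $[0,\infty]$, defined on $D_\infty$-modules killed by a power of $\fm$ and additive on short exact sequences, such that $\lambda_\infty(D_\infty/JD_\infty)=e(J;D)$ for every ideal $J$ generated by a system of parameters.
\end{thm}

A regular sequence is required to generate a proper ideal, and big Cohen--Macaulay algebras are balanced. If $\ux$ is quasi-regular on $B$ and $(\ux)B\neq B$, then $\ux$ is regular on the $(\ux)$-adic completion of $B$. When $\ux$ is a system of parameters, that completion is big Cohen--Macaulay \cite[8.5.1, 8.5.3]{BH}. As in \cite{HH}, we call $\ux$ \emph{latent regular} in $S$ if it is a regular sequence in some $S$-algebra.

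\begin{lem}\label{reduce}
\begin{enumerate}
\item[(a)] If $T$ is a directed union of subrings in which $\ux$ is latent regular, then $\ux$ is latent regular in $T$.
\item[(b)] If $S$ is Noetherian and $\fh(S)>0$, then $S$ has a quotient domain $\overline S$ all of whose module-finite extension domains have positive content.
\end{enumerate}
\end{lem}

\begin{proof}
(a) Choose an algebra for each subring, and take their ultraproduct along an ultrafilter containing all tails of the directed set.

(b) Let $\overline S$ be the quotient by an ideal that is maximal subject to $\fh(\overline S)>0$. Then every finitely generated $\overline S$-module killed by a nonzero element has content $0$. If $ab=0$ with $a,b\ne0$, this applies to $a\overline S$ and $\overline S/a\overline S$, contradicting subadditivity. So $\overline S$ is a domain.

A module-finite extension domain $S'$ maps $\overline S$-linearly onto a nonzero ideal $J$, and $\fh(J)\ge\fh(\overline S)-\fh(\overline S/J)>0$. Thus $S'$ has positive content as an $\overline S$-module. If it has $k$ generators, a filtration over $S'$ with $h$ factors refines to one over $\overline S$ with $kh$ factors. So $S'$ has positive content as a ring.
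\end{proof}

\section{Forcing algebras for extended plus closure}\label{robust}

\begin{thm}\label{epfrob}
Let $(R,\fm)$ be a complete local domain of dimension $d\geq 1$ and residue characteristic $p$. If $u\in N^{\epf}_M$, then every generic forcing algebra $S$ for $(M,N,u)$ is robust.
\end{thm}

\begin{proof}
Choose a complete flat local extension of $R$ whose closed fiber is an algebraically closed field, and kill a minimal prime of dimension $d$. The map from $R$ to the resulting domain is injective, extends to the absolute integral closures, and preserves systems of parameters. Since quasilength does not increase under base change, we may assume that $R/\fm$ is algebraically closed.

Write $S=R[Z]/(G_k)_k$ with $G_k=u_k-\sum_ja_{kj}Z_j$. Let $\ux$ be a system of parameters, and suppose that $S/(\ux^t)$ has a filtration with $h$ factors. Lifting \eqref{filt} gives $s_1,\dots,s_h=1$ in $R[Z]$ and identities
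\begin{equation}\label{ident}
x_js_i=\sum_{k<i}\alpha_{ijk}s_k+\sum_k\beta_{ijk}x_k^t+\sum_k\gamma_{ijk}G_k .
\end{equation}
Let $D$ exceed the degrees of all the $s_i,\alpha_{ijk},\beta_{ijk},\gamma_{ijk}$. Take the multiplier $c$ for $u$ in $\fm$, and choose $y_2,\dots,y_d\in(\ux^t)R$ so that $c,y_2,\dots,y_d$ is a system of parameters.

Let $n$ be so large that $p^n\in(\ux^t)R$, and put $b=c^{1/n}$. Some module-finite extension domain $R'$ contains $b$ and elements $r_j,v_k$ with $bu_k=\sum_ja_{kj}r_j+p^nv_k$. Put $\sigma_i=b^{iD}s_i(r/b)\in R'$. Substitute $Z=r/b$ in \eqref{ident} and multiply by $b^{iD}$. Since $G_k(r/b)=p^nv_k/b$, we get
\[
(\ux)\sigma_i\subseteq(\sigma_1,\dots,\sigma_{i-1})R'+(\ux^t)R',\qquad \sigma_h=b^{hD}.
\]
Hence $R'_\infty/(\ux^t)$ has a filtration in which $h$ factors are quotients of $R'_\infty/(\ux)$ and the one remaining factor is a quotient of $R'_\infty/(b^{hD},y_2,\dots,y_d)$. By Theorem \ref{length},
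\[
t^d\,e(\ux;R')\le h\,e(\ux;R')+\frac{hD}{n}\,e(c,y_2,\dots,y_d;R').
\]
Dividing by the rank of $R'$ replaces $R'$ by $R$ in this inequality. Letting $n\to\infty$ gives $h\ge t^d$.
\end{proof}

\section{Content of local cohomology with respect to three elements}\label{three}

Our goal in this section is the following result, which has no hypothesis on the characteristic.

\begin{thm}\label{latent}
Let $\ux=x_1,\dots,x_d$ be elements of a commutative ring $S$, with $d\le3$. If $\fh(S)>0$, then $\ux$ is latent regular in $S$.
\end{thm}

Until the proof of the theorem, $d=3$, $S$ is a domain in which the $x_i$ are nonzero, and $\fh=\fh(S)$. For $J\subseteq\{1,2,3\}$ put $x_J=\prod_{j\in J}x_j$, and let $X=x_1x_2x_3$.

Quasilength is not additive on direct sums, so we first stabilize it. For finitely generated modules killed by a power of $(\ux)$, put
\[
\nu(Y)=\lim_{k\to\infty}\cL(Y^{\oplus k})/k=\inf_k\cL(Y^{\oplus k})/k .
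\]
Write $Y\preceq Y'$ if $\nu(Y\oplus Z)\le\nu(Y'\oplus Z)$ for all such modules $Z$. This relation is transitive and compatible with direct sums. It is modelled on the inequalities for Sylvester rank functions \cite{Sc}. A \emph{box} is a module $S/(x_1^{e_1},x_2^{e_2},x_3^{e_3})$, with \emph{sides} $e_i$ and \emph{volume} $e_1e_2e_3$.

\begin{lem}\label{stable}
\begin{enumerate}
\item[(a)] If $Y_1\to Y_2\to Y_3\to0$ is exact, then $Y_3\preceq Y_2\preceq Y_1\oplus Y_3$.
\item[(b)] $\nu(S/(\ux^N))\ge\fh N^3$ for all $N$.
\item[(c)] A box $Y$ of volume $v$ with sides at most $N$ has $\nu(Y)\le\fh v+o(N^3)$, uniformly in $Y$ as $N\to\infty$.
\end{enumerate}
\end{lem}

\begin{proof}
(a) The first relation is clear. For the second we may assume $Y_1\subseteq Y_2$. Filter $Y_2^{\oplus k}$ by the submodules $Y_2^{\oplus i}\oplus Y_1\oplus0$ for $0\le i<k$. The factors are $Y_1$, then $k-1$ copies of $Y_3\oplus Y_1$, then $Y_3$. Hence $\nu(Y_2)\le\cL(Y_1\oplus Y_3)$. Applying this to direct sums of copies of the sequence gives $\nu(Y_2)\le\nu(Y_1\oplus Y_3)$. Finally, add $Z$ to $Y_2$ and $Y_3$.

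(b) Let $Y=S/(\ux^N)$. The powers of $(\ux^N)$ filter $S/(\ux^{Nk})$ with at most $3k$ factors. These are quotients of modules $Y^{\oplus m_i}$ with $\sum m_i=k^3$. So for every $n$,
\[
\fh N^3k^3\le\cL(S/(\ux^{Nk}))\le(k^3/n+3k)\,\cL(Y^{\oplus n}).
\]
Divide by $k^3$ and let $k\to\infty$.

(c) Given $\varepsilon>0$, fix $t$ with $\cL(S/(\ux^t))\le(\fh+\varepsilon)t^3$. The box is filtered by $\prod\lceil e_i/t\rceil$ quotients of $S/(\ux^t)$. So $\cL(Y)\le(\fh+\varepsilon)\prod(e_i+t)\le\fh v+\varepsilon N^3+O(N^2)$.
\end{proof}

Next we describe Hochster's algebra modifications (see \cite{Ho2}) as iterated torsors under the additive group, following Brenner's view of forcing algebras \cite{Br}.

\begin{defn}
A \emph{tower} is a polynomial ring $P$ over $S_X$ with three systems of variables $w^{(i)}=(w^{(i)}_k)_k$, for $i=1,2,3$, indexed by one well-ordered set, such that
\[
w^{(j)}_k-w^{(i)}_k\in S_{x_ix_j}[\,w^{(i)}_l:l<k\,]\quad\text{for all }i,j,k.
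\]
For $J\neq\emptyset$ the ring $P_J=S_{x_J}[w^{(i)}]$ is independent of $i\in J$. We have the \v Cech complex
\begin{equation}\label{cech}
P_1\oplus P_2\oplus P_3\xrightarrow{\ \delta^0\ }P_{12}\oplus P_{23}\oplus P_{31}\xrightarrow{\ \delta^1\ }P,
\end{equation}
where $\delta^0(f)=(f_1-f_2,f_2-f_3,f_3-f_1)$ and $\delta^1$ is the sum. The \emph{ring of sections} of the tower is $B=P_1\cap P_2\cap P_3$.
\end{defn}

\begin{prop}\label{tower}
If a tower with finitely many variables has $(\ux)B=B$, then $\fh=0$.
\end{prop}

\begin{proof}
\emph{Step 1: truncating the \v Cech complex.} Give the variables positive integer degrees $m_k$, and write $|\beta|=\sum m_k\beta_k$. Choose the $m_k$ inductively, so large that each $w^{(j)}_k-w^{(i)}_k$ is an $S$-linear combination of elements $(x_ix_j)^{|\beta|-m_k}(w^{(i)})^\beta$ with $|\beta|<m_k$. For $i\in J$ put
\[
P_J(n)=\bigoplus_{|\beta|\le n}S\cdot x_J^{|\beta|-n}(w^{(i)})^\beta .
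\]
These modules increase with $J$ and $n$, their union over $n$ is $P_J$, and $P_J(n)P_J(n')\subseteq P_J(n+n')$. By the choice of the $m_k$ they do not depend on $i$. Changing $i$ alters a monomial only by terms of lower degree.

Fix $N$. For $n\le N$ put
\[
D_J(n)=P_J(n)\Big/\sum_{l=1}^3x_l^NP_{J\cup\{l\}}(n).
\]
This is a direct sum of boxes, one for each $\beta$ with $|\beta|\le n$. With $a=n-|\beta|$, the $l$th side is $N$ for $l\in J$ and $N-a$ otherwise. From \eqref{cech} we obtain a complex
\[
D^0(n)\xrightarrow{\delta^0_n}D^1(n)\xrightarrow{\delta^1_n}D^2(n)\cong(S/(\ux^N))^{\oplus r(n)},
\]
where $r(n)$ is the number of $\beta$ with $|\beta|\le n$. If $J\subseteq J'$ and $n\le n'\le N$, multiplication by an element of $P_{J'}(n'-n)$ induces a map $D_J(n)\to D_{J'}(n')$.

\emph{Step 2: the associated graded complex.} Filter by degree in the variables $w$. The associated graded complex is $\bigoplus_\beta S\otimes_{\Z[\ux]}K(n-|\beta|)$. Here $K(a)$ is the complex $D^\bullet(a)$ for the polynomial ring $\Z[\ux]$ and the tower with no variables.

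The complex $K(a)$ is $\Z^3$-graded. In a degree $\mu\in[-a,N-a)^3$, its $J$th summand is $\Z$ if $J\supseteq\{l:\mu_l<0\}$, and $0$ otherwise. Checking the four possible sizes of $\{l:\mu_l<0\}$ shows that $K(a)$ is exact in the middle. It also shows that the cokernels of its two differentials are
\[
(\ux^a)/(\ux^N)\qquad\text{and}\qquad\Z[\ux]/(\ux^a),
\]
respectively. The second is a box of volume $a^3$. The first is filtered by seven boxes of total volume $N^3-a^3$, obtained by cutting each side of the cube at $a$.

For a filtered map $\Phi$, the factors of $\Coker\Phi$ are quotients of the graded pieces of $\Coker(\gr\Phi)$. So $\Coker\Phi\preceq\Coker(\gr\Phi)$ by Lemma \ref{stable}(a).

\emph{Step 3: a null-homotopic map.} Write $1=\sum x_ib_i$ with $b_i\in B$, and choose $\kappa$ with $b_i\in P_j(\kappa)$ for all $i,j$. Let $s\ge1$. Raising to the power $3s$ gives $1=\sum x_i^sz_i$ with $z_i\in P_j(3\kappa s)$ for all $i,j$. Take
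\[
n=s,\qquad n'=N=(3\kappa+2)s,\qquad r=r(n),\qquad r'=r(n').
\]
Define $\varphi:D^0(n)\to D^2(n')$, $\psi:D^0(n)\to D^1(n')$ and $\chi:D^1(n)\to D^2(n')$ by
\[
\varphi(f)=\frac{f_1}{X^s},\quad
\psi(f)=\Big(\frac{f_1z_3}{(x_1x_2)^s},\frac{f_2z_1}{(x_2x_3)^s},\frac{f_1z_2}{(x_3x_1)^s}\Big),\quad
\chi(g)=\frac{g_{12}z_1}{(x_2x_3)^s}.
\]
They are well defined by Step 1, and $\varphi=\delta^1_{n'}\psi+\chi\delta^0_n$. Consider
\[
\Phi:D^0(n)\oplus D^1(n')\to D^1(n)\oplus D^2(n'),\qquad \Phi(f,g)=(\delta^0_nf,\ \varphi f+\delta^1_{n'}g).
\]
The automorphisms $(f,g)\mapsto(f,g+\psi f)$ of the source and $(e,h)\mapsto(e,h-\chi e)$ of the target show that
\begin{equation}\label{split}
\Coker\Phi\cong\Coker\delta^0_n\oplus\Coker\delta^1_{n'}.
\end{equation}

On the other hand, $\Phi$ is a filtered map. Let $|\beta|\le n$ and $a'=n'-|\beta|$, so that $a'\ge s$. The element $(w^\beta,w^\beta,w^\beta)$ is killed by $\gr\delta^0_n$. The map $\gr\varphi$ sends it to $X^{a'-s}$ times the generator $X^{-a'}w^\beta$. So the $\beta$th summand of $\Coker(\gr\Phi)$ is an extension of the $\beta$th summand of $\Coker(\gr\delta^0_n)$ by a quotient of $S/(\ux^{a'},X^{a'-s})$. This last module is filtered by quotients of seven boxes of total volume $a'^3-s^3$. For $n<|\beta|\le n'$, the $\beta$th summand of $\Coker(\gr\Phi)$ is just $S/(\ux^{a'})$, where again $a'=n'-|\beta|$.

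\emph{Step 4: counting.} For $m=n,n'$ the sequence $\Coker\delta^0_m\to D^2(m)\to\Coker\delta^1_m\to0$ is exact. Lemma \ref{stable}(a) and \eqref{split} therefore give
\[
(S/(\ux^N))^{\oplus(r+r')}\ \preceq\ \Coker\Phi\oplus\Coker\delta^1_n\oplus\Coker\delta^0_{n'} .
\]
By Steps 2 and 3, the right side is $\preceq$ a direct sum of at most $22r'$ boxes with sides at most $N$. Their total volume is $(r+r')N^3-rs^3$. By Lemma \ref{stable}(b) and (c),
\[
\fh\,(r+r')N^3\le\fh\,\big((r+r')N^3-rs^3\big)+r'\cdot o(N^3).
\]
The ratio $N/s$ is constant. The ratio $r'/r$ is bounded, because $r(n)$ is asymptotic to a positive constant times a power of $n$. Letting $s\to\infty$ gives $\fh=0$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{latent}]
Every subring of $S$ containing $\ux$ has positive content. By Lemma \ref{reduce} we may assume that $S$ is a Noetherian domain. The $x_i$ are then nonzero and generate a proper ideal, which settles the case $d=1$.

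For $d=2$ let $B=S_{x_1}\cap S_{x_2}$. Then $\ux$ is regular on $B$ unless $(\ux)B=B$. In that case $H^2_{(\ux)}(S)=H^2_{(\ux)}(B)=0$, contrary to $\fh(S)>0$.

Let $d=3$. Given a tower and a cocycle $(g_{12},g_{23},g_{31})$ in \eqref{cech}, adjoin a new variable $w^{(1)}$, and put $w^{(2)}=w^{(1)}-g_{12}$ and $w^{(3)}=w^{(2)}-g_{23}$. The cocycle becomes a coboundary in the new tower. Start with no variables, do this for all cocycles, and repeat countably many times. We obtain a tower for which \eqref{cech} is exact in the middle. Let $B$ be its ring of sections.

A relation $1\in(\ux)B$ would already hold in a subtower with finitely many variables. So $(\ux)B\ne B$ by Proposition \ref{tower}. If $f\in P_i$, then $x_i^kf\in B$ for large $k$. Thus $B_{x_J}=P_J$, and $H^j_{(\ux)}(B)=0$ for $j\le2$. It follows that the Koszul cohomology $H^j(\ux;B)$ vanishes for $j\le 2$. In particular $H_1(\ux;B)=0$, so $\ux$ is quasi-regular on $B$ \cite[Tag 062I]{Stacks}. It is therefore regular on the completion of $B$.
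\end{proof}

\begin{cor}
If $(x_1x_2x_3)^t\in(x_1^{t+1},x_2^{t+1},x_3^{t+1})S$ for some $t$, then $\fh(S)=0$. In particular, Roberts' algebra
\[
K[[x_1,x_2,x_3]][z_1,z_2,z_3]\big/\big(x_1^2x_2^2x_3^2-\textstyle\sum_iz_ix_i^3\big),
\]
where $K$ is a field of characteristic $0$, has content $0$, although its third local cohomology with support in $(\ux)$ is nonzero \cite{Ro}.
\end{cor}

\begin{proof}
A regular sequence satisfies no such relation.
\end{proof}

\begin{rem}
A system of parameters of a local ring $R$ has content at least $e(\ux;R)/\lambda(R/(\ux))>0$, where $\lambda$ denotes length. So Theorem \ref{latent} recovers the existence of big Cohen--Macaulay algebras in dimension three, due in mixed characteristic to Heitmann \cite{He2} and Hochster \cite{Ho2}.
\end{rem}

\section{Comparison with extended plus closure in dimension at most three}\label{compare}

In this section $(R,\fm)$ is a complete local domain of dimension $d$ and mixed characteristic $(0,p)$. As in \cite{MS}, an $R^+$-algebra $B$ is \emph{perfectoid} if it is $p$-adically complete and $p$-torsion free and Frobenius induces an isomorphism $B/p^{1/p}\to B/p$. Perfectoid big Cohen--Macaulay $R^+$-algebras exist \cite{An,Sh}, and any set of them map to a common one \cite[Theorem 4.9]{MS}.

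The two lemmas below hold in every dimension. The first uses the tilting method of \cite{Sh,An}.

\begin{lem}\label{tilt}
Let $T\supseteq R^+$ be an absolutely integrally closed domain in which a system of parameters of $R$ is latent regular. Then $T$ maps to a perfectoid big Cohen--Macaulay $R^+$-algebra.
\end{lem}

\begin{proof}
After completing, we have a $T$-algebra $B$ that is big Cohen--Macaulay over $R$. Choose a system of parameters with $x_1=p$, and compatible $p$-power roots of the $x_i$. These define elements $t_i$ of the tilt $T^\flat=\varprojlim_F T/p$. The $p$-adic completion of $T$ is perfectoid, and it equals $W(T^\flat)/(p-[t_1])$.

The $e$th projection $T^\flat\to T/p\to B/p$ sends $t_i$ to $x_i^{1/p^e}$. Together these projections give a map
\[
T^\flat\to B^*=\prod_e(B/p)\Big/\bigoplus_e(B/p).
\]
The elements $x_i^{1/p^e}$ form a regular sequence on $B$, and $p$ lies in the $p^e$th power of the ideal they generate. So in degrees below $p^e$ the associated graded ring of $B/p$ for this ideal agrees with a polynomial ring. It follows that $\ut$ is quasi-regular on $B^*$ and generates a proper ideal.

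Complete $B^*$ along $(\ut)$, take the perfection, and complete again. The result is a perfect, $(\ut)$-adically complete $T^\flat$-algebra $B'$ on which $\ut$ is regular. Its untilt $W(B')/(p-[t_1])$ is a perfectoid $T$-algebra whose reduction modulo $p$ is $B'/t_1$. The untilt is $\fm$-adically complete and $\ux$ is regular on it, so it is big Cohen--Macaulay.
\end{proof}

For ideals, results like the next lemma are proved in \cite{CLMST} and \cite[\S3]{HM}. We include a proof that allows modules and arbitrary residue fields. It uses two facts from \cite{BS}.
\begin{enumerate}
\item[(i)] A quasisyntomic cover of a perfectoid ring $P$ maps to a perfectoid $P$-algebra that is faithfully flat over $P$ modulo every power of $p$ \cite[Proposition 7.11]{BS}.
\item[(ii)] A finitely presented finite algebra $Q$ over a perfectoid ring $C$ has a universal map $Q\to Q_{\perfd}$ to a perfectoid ring \cite[Theorem 10.11]{BS}. Suppose that a map $Q\to Q'$ of such algebras is an isomorphism after inverting $g\in C$, and that $g$ has compatible $p$-power roots. Then the kernel and cokernel of $Q_{\perfd}\to Q'_{\perfd}$ are killed by every $g^{1/p^e}$ \cite[Corollary 8.12]{BS}.
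\end{enumerate}

\begin{lem}\label{bcm}
If $1\otimes u=0$ in $B\otimes_RM/N$ for a perfectoid big Cohen--Macaulay $R^+$-algebra $B$, then $u\in N^{\epf}_M$.
\end{lem}

\begin{proof}
We may assume that $N=0$. Choose a power series ring $A\subseteq R$ over a Cohen ring such that $R$ is module-finite over $A$. Choose a nonzero $g\in A$ such that $R_g$ is \'etale over $A_g$. Let $\sigma_1,\dots,\sigma_r:R\to R^+$ be the $A$-embeddings.

An $R$-algebra is big Cohen--Macaulay exactly when it is faithfully flat over $A$. So the twists of $B$ by $A$-automorphisms of $R^+$ are again perfectoid big Cohen--Macaulay $R^+$-algebras. Each $\sigma_j$ extends to such an automorphism. Mapping finitely many twists to a common algebra, we may assume that $1\otimes u=0$ in $B\otimes_{\sigma_j}M$ for every $j$.

The map $A\to B$ is a quasisyntomic cover. Indeed, it is faithfully flat. Modulo $p$, the cotangent complex over $\Z_p$ is a flat module in degree $0$ for $A$, and a flat module in homological degree $1$ for $B$ \cite[\S4]{BMS}. Apply (i) to the base change of this cover to the $p$-adic completion of $R^+$. We get a perfectoid ring $C$ with $A$-algebra maps $\iota:R^+\to C$ and $B\to C$ such that $\iota$ is faithfully flat modulo every $p^n$.

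Put $Q=R\otimes_AC$, with $R$ acting on the left factor. The $\sigma_j$, followed by $R^+\to B\to C$, define a $C$-algebra map $Q\to C^r$ that is an isomorphism after inverting $g$. The element $1\otimes u$ vanishes in $C^r\otimes_RM$. By (ii), $\iota(g^{2/p^e})\otimes u=0$ in $Q_{\perfd}\otimes_RM$ for all $e$.

Now $\iota$ defines a $C$-algebra map $Q\to C$, which factors through $Q_{\perfd}$. Hence $\iota(g^{2/p^e})\otimes u=0$ in $C\otimes_\iota M$. By faithful flatness, $g^{2/p^e}\otimes u=0$ in $(R^+/p^n)\otimes_RM$ for all $e$ and $n$.
\end{proof}

\begin{thm}\label{converse}
Suppose that $d\le3$. Every finitely generated $R$-algebra $S$ with positive content with respect to some system of parameters maps to a perfectoid big Cohen--Macaulay $R^+$-algebra. If $S$ is a generic forcing algebra for $(M,N,u)$, it follows that $u\in N^{\epf}_M$.
\end{thm}

\begin{proof}
Take $\overline S$ as in Lemma \ref{reduce}(b). The map $R\to\overline S$ is injective, since otherwise $H^d_\fm(\overline S)=0$. By Theorem \ref{latent} and Lemma \ref{reduce}(a), the parameters are latent regular in $T=\overline S{}^+$, which contains a copy of $R^+$. Apply Lemma \ref{tilt}, and then Lemma \ref{bcm}.
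\end{proof}

Since extended plus closure is idempotent, Theorems \ref{epfrob} and \ref{converse} prove parts (a) and (b) of Theorem \ref{main}.

\begin{cor}
\begin{enumerate}
\item[(a)] In every dimension, $(x_1,\dots,x_k):_Rx_{k+1}\subseteq(x_1,\dots,x_k)^{\rob}$ for every system of parameters $\ux$ and every $k<d$.
\item[(b)] Let $d\le3$. The content of a generic forcing algebra is $0$ or $1$, and it does not depend on the system of parameters. The tensor product of two robust generic forcing algebras is robust.
\end{enumerate}
\end{cor}

\begin{proof}
(a) The colon ideal lies in $(x_1,\dots,x_k)B$ for any perfectoid big Cohen--Macaulay $R^+$-algebra $B$. Apply Lemma \ref{bcm} and Theorem \ref{epfrob}.

(b) Both claims follow from Theorem \ref{main}(a) and (b). For the second, note that the tensor product is a generic forcing algebra for the direct sum of the two triples.
\end{proof}

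\section{A robust forcing algebra outside the extended plus closure}\label{example}

We first prove a criterion for robustness. It turns a solution of a forcing equation in a noncommutative endomorphism ring into a solution of a weaker forcing equation by commuting operators.

\begin{prop}\label{commute}
Let $R$ be a complete local domain of characteristic $0$ and dimension $d\ge4$, and let $x_1,\dots,x_4$ be part of a system of parameters, with product $X$. Let $L\ne0$ be a finitely generated maximal Cohen--Macaulay module, and put $E=\End_R(L)$. Suppose that $u\in R$ satisfies
\[
u\cdot1_L\in(x_1,\dots,x_4)E\qquad\text{and}\qquad u^n/n!\in R\ \text{ for all }n.
\]
Then $S=R[Z_1,\dots,Z_4]/(uX^4-\sum_ix_i^5Z_i)$ is robust.
\end{prop}

Below, $(i,j,k,l)$ is a permutation of $(1,2,3,4)$ and $\epsilon_{ijkl}$ is its sign. Let $Y_1,\dots,Y_4$ be central variables with sum $\Sigma$, and let $|\beta|$ now denote ordinary degree. Let $G_l\subseteq E[[Y]]$ be the subring of series $\sum e_\beta Y^\beta$ such that
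\[
e_\beta\in x_l^{|\beta|-5\beta_l}E\quad\text{whenever }|\beta|>5\beta_l .
\]
Let $\overline G_l$ be its image in $\Lambda=E[[Y]]/(\Sigma)$. It is the product of its homogeneous components. Put $c_{ijk}=\exp(\epsilon_{ijkl}uY_l)$, which is a central element of $\Lambda$ lying in $\overline G_l$. The next lemma constructs a twisted sheaf order by order, as in the deformation theory of \cite{To}.

\begin{lem}\label{twist}
There are $g_{ij}=g_{ji}^{-1}\in\overline G_k\cap\overline G_l$, with constant term $1$, such that $g_{ij}g_{jk}g_{ki}=c_{ijk}$.
\end{lem}

\begin{proof}
Start with $g_{ij}=1$, and suppose that the equations hold in degrees below $n\ge 1$. Put $\gamma_{ijk}=g_{ij}g_{jk}g_{ki}$. Permuting $i,j,k$ cyclically conjugates $\gamma_{ijk}$, and reversing them inverts it. Hence there are $o_l\in\overline G_l$, homogeneous of degree $n$, such that
\[
\gamma_{ijk}\equiv c_{ijk}(1-\epsilon_{ijkl}o_l)
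\]
in degrees at most $n$. We have $\gamma_{123}\gamma_{134}=g_{12}\gamma_{234}g_{21}\gamma_{124}$ and, since $\Sigma=0$ in $\Lambda$, also $c_{123}c_{134}=c_{234}c_{124}$. These identities give $\sum_lo_l=0$.

It suffices to find $b_{kl}=-b_{lk}\in\overline G_k\cap\overline G_l$, homogeneous of degree $n$, with $o_l=\sum_{k\neq l}b_{kl}$. For then replacing $g_{ij}$ by $g_{ij}(1+\epsilon_{ijkl}b_{kl})$ for $i<j$, and $g_{ji}$ by its inverse, corrects the equations in degree $n$. These corrections converge.

If $n=1$, then $o_l=uY_l$. Write $u=\sum x_k\xi_k$ with $\xi_k\in E$, and take
\[
b_{kl}=x_k\xi_kY_l-x_l\xi_lY_k .
\]
This lies in $G_k\cap G_l$, and $\sum_kb_{kl}=uY_l-x_l\xi_l\Sigma$.

Let $n\ge2$, and lift each $o_l$ to a form in $G_l$. Then $\sum o_l=b\Sigma$ for a form $b$ of degree $n-1\geq1$. Every monomial $Y^\beta$ of degree $n-1$ has an index $l$ with $5\beta_l\ge5\lceil(n-1)/4\rceil\ge n$, and then $E\,Y^\beta\Sigma\subseteq G_l$. So we can change the lifts to make $\sum o_l=0$ in $E[[Y]]$.

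We may now treat one monomial $Y^\beta$ of degree $n$ at a time. Choose $j$ with $5\beta_j\ge n$, so that $EY^\beta\subseteq G_j$. Take $b_{jl}=-b_{lj}=o_l$ for $l\ne j$, and let the other $b_{kl}$ be $0$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{commute}]
Put $f_i=x_i^5$ and $v=uX^4$. Let $\Omega=L[W]$, with six variables $W_{ij}=-W_{ji}$. Let $\partial_{ij}=-\partial_{ji}$ be the corresponding derivatives. Consider the following $R$-linear operators on $\Omega_X$:
\[
\ell_k=\sum_{j\neq k}f_jW_{kj},\qquad
y_l=-\epsilon_{ijkl}X^{-1}f_l\,(f_k\partial_{ij}+f_i\partial_{jk}+f_j\partial_{ki}).
\]
Direct calculation gives $\sum f_k\ell_k=0$ and $\sum y_l=0$, and shows that all eight operators commute with each other and with $E$.

The $y_l$ lower the degree, so $\Lambda$ acts on $\Omega_X$ through $Y_l\mapsto y_l$. The operator $y^\beta$ has a pole of order at most $|\beta|-5\beta_l$ along $x_l$, so $\overline G_l$ preserves $\Omega_{X/x_l}$. Since $L$ is Cohen--Macaulay, $\Omega_{X/x_k}\cap\Omega_{X/x_l}=\Omega_{x_ix_j}$. Hence $g_{ij}$ is an automorphism of $\Omega_{x_ix_j}$.

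Let $\tau_{ij}=\exp(v\partial_{ij}/f_if_j)$ be the translation $W_{ij}\mapsto W_{ij}+v/f_if_j$ of $\Omega_{x_ix_j}$. The translations commute with $\Lambda$, and
\[
\tau_{ij}\tau_{jk}\tau_{ki}=\exp(-\epsilon_{ijkl}uy_l)=c_{ijk}^{-1}.
\]
So the maps $\phi_{ij}=g_{ij}\tau_{ij}$ satisfy the cocycle condition. They glue the modules $\Omega_{x_i}$ to a quasi-coherent sheaf $\mathcal M$ on $U=\bigcup_{i=1}^4\operatorname{Spec}R_{x_i}$.

On $\Omega_{x_i}$ define $Z^{(i)}_i=\ell_i+v/f_i$, and $Z^{(i)}_k=\ell_k$ for $k\ne i$. These four operators commute, and $\sum_kf_kZ^{(i)}_k=v$. Conjugation by $\tau_{ij}$ adds $v/f_i$ to $\ell_i$, subtracts $v/f_j$ from $\ell_j$, and fixes the other two $\ell_k$. Thus $\phi_{ij}Z^{(j)}_k=Z^{(i)}_k\phi_{ij}$, and $M=\Gamma(U,\mathcal M)$ is an $S$-module.

Each $\phi_{ij}$ is the identity plus terms that lower the degree in $W$. So the polynomials of degree at most $n$ form a subsheaf $\mathcal M_n$, and $\mathcal M_n/\mathcal M_{n-1}$ is a direct sum of $\binom{n+5}5$ copies of $\widetilde L|_U$. We have $\Gamma(U,\widetilde L)=L$ and $H^1(U,\widetilde L)=0$. Hence $M_n=\Gamma(U,\mathcal M_n)$ is an iterated extension of $\binom{n+6}6$ copies of $L$, and every $M_{n+1}/M_n$ is maximal Cohen--Macaulay. Also $M=\bigcup M_n$ and $Z_kM_n\subseteq M_{n+1}$.

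We finish with a count like the one made for lim Cohen--Macaulay sequences in \cite{HS}. Let $\uz$ be any system of parameters of $R$. Let $s_1,\dots,s_h=1$ define a filtration of $S/(\uz^t)$ as in \eqref{filt}, and let $D$ bound the degrees of the coefficients in these relations. Let $N_i$ be the image of $\sum_{j\le i}s_jM_{n+(h-j)D}$ in $M/(\uz^t)M$. Then $N_i/N_{i-1}$ is a quotient of $M_{n+(h-i)D}/(\uz)M_{n+(h-i)D}$.

The module $N_h$ contains the image of $M_n$. This image is $M_n/(\uz^t)M_n$, because $\uz^t$ is a regular sequence on $M/M_n$. Comparing lengths and dividing by $\lambda(L/(\uz)L)$ gives
\[
t^d\binom{n+6}{6}\le h\binom{n+hD+6}{6}.
\]
Letting $n\to\infty$ gives $h\ge t^d$.
\end{proof}

\begin{thm}\label{counter}
Let $d\ge4$. Put $a_1=p$ if $p$ is odd, and $a_1=4$ if $p=2$. Let
\[
A=\Z_p[[a_2,\dots,a_d]],\qquad R=A[w]/(w^2-a_1a_2a_3a_4),\qquad I=(a_1^5,a_2^5,a_3^5,a_4^5)R .
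\]
The generic forcing algebra for $(R,I,w^9)$ is robust, but $w^9\notin I^{\epf}$. Moreover, $R$ has a module-finite regular extension $R'$ such that $w^9\notin(IR')^{\rob}$.
\end{thm}

\begin{proof}
The ring $R$ is a complete local domain of dimension $d$. We verify the hypotheses of Proposition \ref{commute} with $x_i=a_i$ and $u=w$, so that $uX^4=w^9$. First, $w^n$ is divisible by $a_1^{\lfloor n/2\rfloor}$, while the $p$-adic valuation of $n!$ is at most $(n-1)/(p-1)$ for $n\geq1$. So $w^n/n!\in R$.

The module $L$ comes from a family of matrix factorizations, and the required endomorphisms come from differentiating in the parameter. Let $P=A[z]/(z^{a_1})$. Let $\partial$ be the $A$-linear map sending $z^i$ to $iz^{i-1}$ for $0\le i<a_1$. As operators on $P$, we have $\partial z-z\partial\equiv1\pmod{a_1}$. On $F=P^2$ consider
\[
C=\begin{pmatrix}1&1\\ z&1+z\end{pmatrix},\qquad
\begin{aligned}D_1&=\diag(a_1,a_2),& D_2&=\diag(a_3,a_4),\\ D_1'&=\diag(a_2,a_1),& D_2'&=\diag(a_4,a_3).\end{aligned}
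\]
Note that $\det C=1$. For $T\in\End_A(F)$ define an operator on $L=F\oplus F$ by
\[
Q(T)=\begin{pmatrix}0&D_1TCD_2\\ D_2'C^{-1}TD_1'&0\end{pmatrix}.
\]
Then
\[
Q(T)Q(T')=\diag\big(a_3a_4\,D_1TT'D_1',\ a_1a_2\,D_2'C^{-1}TT'CD_2\big).
\]
So $Q(1)^2=a_1a_2a_3a_4$, and every $Q(T)$ commutes with $Q(1)$. Let $w$ act as $Q(1)$. Then $L$ is an $R$-module that is free of finite rank over $A$, and $Q(T)\in E=\End_R(L)$.

View $T$ as a $2\times2$ matrix over $\End_A(P)$. If $T$ is strictly upper or strictly lower triangular, then $Q(T)$ is divisible by $a_1$ or $a_2$, respectively. If $C^{-1}TC$ is strictly upper or strictly lower triangular, then $Q(T)$ is divisible by $a_4$ or $a_3$, respectively. In each case the quotient still commutes with $w$.

Now put $c=1-2\partial z$, $b=c-2\partial$ and $T_0=\left(\begin{smallmatrix}0&b\\ c&0\end{smallmatrix}\right)$. The diagonal entries of $CT_0C^{-1}$ are
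\[
c+(c-b)z=1\qquad\text{and}\qquad-c-z(c-b)=-1+2(\partial z-z\partial)\equiv1\pmod{a_1}.
\]
So the identity of $F$ is the sum of $CT_0C^{-1}$, a matrix with zero diagonal, and a multiple of $a_1$. Applying $Q$ gives $w\cdot 1_L\in(a_1,\dots,a_4)E$. By Proposition \ref{commute}, the forcing algebra is robust.

Finally, let $y_i=\sqrt{a_i}$ for $i\le4$, and let $R'=\Z_p[y_1][[y_2,y_3,y_4,a_5,\dots,a_d]]$. This is a regular local ring, module-finite over $R$ through $w=y_1y_2y_3y_4$. We have
\[
w^9=(y_1y_2y_3y_4)^9\notin(y_1^{10},\dots,y_4^{10})R'=IR'.
\]
Every ideal of a regular ring is robustly closed \cite[\S5]{HZ}, so $w^9\notin(IR')^{\rob}$. Since $R^+=R'^+$, Theorem \ref{epfrob} gives $I^{\epf}\subseteq(IR')^{\epf}\subseteq(IR')^{\rob}$. Hence $w^9\notin I^{\epf}$.
\end{proof}

This proves Theorem \ref{main}(c). It also shows that robustness can be lost under a module-finite base change of complete local domains. For odd $p$, the ring $R'$ is free over $A$ on the squarefree monomials in $y_1,\dots,y_4$. Those other than $1$ and $w$ span an $R$-module complement to $R$, so $R$ is a direct summand of $R'$.

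\section{Questions and related problems}\label{qu}

Theorem \ref{main} decides in which dimensions robust closure is extended plus closure. It does not identify robust closure when the two differ.

\begin{question}
Let $R$ have mixed characteristic and dimension at least four. Is the tensor product of two robust generic forcing algebras robust? Is every element of $N^{\rob}_M$ already obtained at the first step of the construction?
\end{question}

Theorem \ref{latent} applies in equal characteristic $0$, but we have not determined robust closure there.

\begin{question}
Let $R$ be a complete local domain of equal characteristic $0$ and dimension at most three. Can robust closure be described by reduction to characteristic $p$?
\end{question}

\begin{thebibliography}{CLMST}

\bibitem[An]{An} Y.~Andr\'e, \emph{Weak functoriality of Cohen--Macaulay algebras}, J. Amer. Math. Soc. \textbf{33} (2020), 363--380.

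\bibitem[BMS]{BMS} B.~Bhatt, M.~Morrow and P.~Scholze, \emph{Topological Hochschild homology and integral $p$-adic Hodge theory}, Publ. Math. IH\'ES \textbf{129} (2019), 199--310.

\bibitem[BS]{BS} B.~Bhatt and P.~Scholze, \emph{Prisms and prismatic cohomology}, Ann. of Math. (2) \textbf{196} (2022), 1135--1275.

\bibitem[Br]{Br} H.~Brenner, \emph{Tight closure and projective bundles}, J. Algebra \textbf{265} (2003), 45--78.

\bibitem[BH]{BH} W.~Bruns and J.~Herzog, \emph{Cohen--Macaulay rings}, revised ed., Cambridge University Press, 1998.

\bibitem[CLMST]{CLMST} H.~Cai, S.~Lee, L.~Ma, K.~Schwede and K.~Tucker, \emph{Perfectoid signature, perfectoid Hilbert--Kunz multiplicity, and an application to local fundamental groups}, arXiv:2209.04046.

\bibitem[He1]{He1} R.~Heitmann, \emph{Extensions of plus closure}, J. Algebra \textbf{238} (2001), 801--826.

\bibitem[He2]{He2} R.~Heitmann, \emph{The direct summand conjecture in dimension three}, Ann. of Math. (2) \textbf{156} (2002), 695--712.

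\bibitem[HM]{HM} R.~Heitmann and L.~Ma, \emph{On complete integral closedness of the $p$-adic completion of absolute integral closure}, arXiv:2506.19148.

\bibitem[Ho1]{Ho1} M.~Hochster, \emph{Solid closure}, Contemp. Math. \textbf{159} (1994), 103--172.

\bibitem[Ho2]{Ho2} M.~Hochster, \emph{Big Cohen--Macaulay algebras in dimension three via Heitmann's theorem}, J. Algebra \textbf{254} (2002), 395--408.

\bibitem[HH]{HH} M.~Hochster and C.~Huneke, \emph{Quasilength, latent regular sequences, and content of local cohomology}, J. Algebra \textbf{322} (2009), 3170--3193.

\bibitem[HS]{HS} M.~Hochster and O.~Strahan, \emph{Parameters and lim CM sequences: the Q-sequence conjecture and Lech's formula}, arXiv:2611.01439.

\bibitem[HZ]{HZ} M.~Hochster and W.~Zhang, \emph{Content of local cohomology, parameter ideals, and robust algebras}, Trans. Amer. Math. Soc. \textbf{370} (2018), 7789--7814. Numbering follows arXiv:1609.07017.

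\bibitem[MS]{MS} L.~Ma and K.~Schwede, \emph{Singularities in mixed characteristic via perfectoid big Cohen--Macaulay algebras}, Duke Math. J. \textbf{170} (2021), 2815--2890.

\bibitem[Ro]{Ro} P.~Roberts, \emph{A computation of local cohomology}, Contemp. Math. \textbf{159} (1994), 351--356.

\bibitem[Sc]{Sc} A.~Schofield, \emph{Representations of rings over skew fields}, London Math. Soc. Lecture Note Ser. 92, Cambridge University Press, 1985.

\bibitem[Sh]{Sh} K.~Shimomoto, \emph{Integral perfectoid big Cohen--Macaulay algebras via Andr\'e's theorem}, Math. Ann. \textbf{372} (2018), 1167--1188.

\bibitem[Stacks]{Stacks} \emph{The Stacks Project}, \texttt{https://stacks.math.columbia.edu}.

\bibitem[St]{St} O.~Strahan, \emph{Content and Q-sequences in mixed characteristic local rings}, arXiv:2310.19937.

\bibitem[To]{To} Y.~Toda, \emph{Deformations and Fourier--Mukai transforms}, J. Differential Geom. \textbf{81} (2009), 197--224.

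\end{thebibliography}

\end{document}
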